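\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathbf P^1}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rep}{\mathfrak X}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\herm}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

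\title[Compact components from a positive Hermitian form]{Compact components of relative character varieties\\ from a positive Hermitian form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Tholozan and Toulisse: for a sphere with at least three punctures, and for each of the groups $\SU(p,q)$, $\Sp(2n,\R)$ and $\SO^*(2n)$, some relative character variety has a compact component containing a Zariski dense representation. Compactness follows from the Cauchy--Schwarz inequality for one explicit Hermitian form.

The same form, together with a minimum principle, gives their second theorem, on equivariant holomorphic maps and images of simple closed curves. We use no Higgs bundles, harmonic maps or Geometric Invariant Theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

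Let $\Sigma$ be an oriented sphere with $s\geq 3$ punctures, $\Gamma$ its fundamental group and $G$ a real reductive group. Prescribing the conjugacy classes $h=(h_1,\ldots,h_s)$ of the holonomies around the punctures cuts out a \emph{relative character variety} $\Rep_h(\Sigma,G)$ in the space of representations of $\Gamma$ into $G$ modulo conjugation.

These spaces can have compact components even when $G$ is not compact. Benedetto and Goldman \cite{BG} observed this for $\mathrm{SL}(2,\R)$ and $s=4$. Deroin and Tholozan \cite{DT} found such components for $\mathrm{PSL}(2,\R)$ and all $s$, and Mondello \cite{Mon} recovered them with Higgs bundles. In higher rank, the main result is due to Tholozan and Toulisse. Our purpose is to give it a short proof.

\begin{mainthm}[{\cite[Theorem 1]{TT}}]\label{t:compact}
Let $G$ be $\SU(p,q)$, $\Sp(2n,\R)$ or $\SO^*(2n)$, and let $s\geq3$. For some $h\in G^s$, the space $\Rep_h(\Sigma,G)$ has a connected component that is compact and contains a Zariski dense representation.
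\end{mainthm}

The proof in \cite{TT} passes through the non-Abelian Hodge correspondence for parabolic Higgs bundles. It gets compactness from the properness of the Hitchin map, and non-emptiness from the stability theory of Kronecker quivers. Further arguments are needed for $\Sp(2n,\R)$, for $\SO^*(2n)$ and for small $s$. Feng and Zhang \cite{FZ} adapted this method to $\SO_0(2,q)$. More recently, Wu \cite{Wu} interpreted such components as loci of minimal energy. His approach avoids writing down the Higgs bundles, but it still rests on non-Abelian Hodge theory.

Our proof is linear algebra, and it treats all three families and all $s$ at once. Multiply the peripheral holonomies of a representation by fixed scalars, so that their product becomes $-\Id$. From their Cayley transforms we build a Hermitian form $Q$ on $(\C^{p+q})^s$, whose kernel always has dimension $p+q$. The signature of $Q$ is therefore locally constant. At one diagonal representation $Q$ is positive semidefinite, so it remains so on an open set $\Omega$. On $\Omega$, the Cauchy--Schwarz inequality bounds a representation, up to conjugation, in terms of its peripheral eigenvalues.

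The positivity of $Q$ also accounts for the second theorem of Tholozan and Toulisse, which we prove for the same set $\Omega$.

\begin{mainthm}[{\cite[Theorem 2]{TT}}]\label{t:properties}
For $G$ and $s$ as above, there is a non-empty open set $\Omega\subset\Hom(\Gamma,G)$, and there are constants $C(k)$, $k\geq0$, such that the following hold for all $\rho\in\Omega$.
\begin{itemize}
\item[(i)] Each identification of the oriented surface $\Sigma$ with a punctured Riemann sphere admits a $\rho$-equivariant holomorphic map from $\widetilde\Sigma$ to the symmetric space of $G$.
\item[(ii)] If $c$ is a simple closed curve, all eigenvalues of $\rho(c)$ have modulus $1$.
\item[(iii)] If $c$ is a closed curve with at most $k$ self-intersections, all eigenvalues of $\rho(c)$ have modulus less than $C(k)$.
\end{itemize}
\end{mainthm}

\begin{rmk}
The representation we find in Theorem \ref{t:compact} has dense image for the usual topology. We do not recover the further description, given in \cite{TT}, of certain components as quiver varieties.
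\end{rmk}

The ingredients have a history. The form $Q$ is a quadratic generating function of the kind used in symplectic topology to compute Maslov indices \cite{Cha,Giv}. It is also a version of the invariant form on Katz's middle convolution with parameter $-1$; see Negami \cite{Neg1,Neg2} for that form and its signature. In rank two, work of Lam, Landesman and Litt \cite{LLL} relates the Deroin--Tholozan components to unitary representations by middle convolution (see \cite[\S2.2]{BM}). This is the closest precedent we know for the positivity used here. Lemma \ref{l:area} is a twisted Riemann bilinear relation, as in \cite{DM}, and Proposition \ref{p:positive} uses the classical minimum principle for the square root of the Laplacian. The deduction of (ii) and (iii) from (i) is taken from \cite{TT}. What we add is the direct passage from $Q\geq0$ to compactness and to holomorphic maps.

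\subsection*{Structure of the article}
Section \ref{s:background} fixes notation and Section \ref{s:form} studies the form $Q$. Theorem \ref{t:compact} is proved in Section \ref{s:compact} and Theorem \ref{t:properties} in Section \ref{s:properties}.

\section{Hermitian groups and character varieties}\label{s:background}

\subsection{The groups}
Let $p,q\geq1$. Equip $V=\C^{p+q}$ with the Hermitian form
\[\herm vw=\sum_{k\leq p}v_k\overline w_k-\sum_{k>p}v_k\overline w_k,\]
whose isometry group is $\U(p,q)$. For $\Sp(2n,\R)$ and $\SO^*(2n)$ we take $p=q=n$. These are the subgroups of $\SU(n,n)$ preserving the bilinear form
\[B(v,w)=\sum_{k=1}^n(v_kw_{n+k}\mp v_{n+k}w_k),\]
with the sign $-$ for $\Sp(2n,\R)$ and $+$ for $\SO^*(2n)$. From now on $G$ belongs to one of the three families. It is connected, and its diagonal matrices form a compact torus $T$ whose Lie algebra $\mathfrak t$ is a Cartan subalgebra of $\mathfrak g$. We will use the standard fact that an element of $G$ which is diagonalizable over $\C$ has a closed conjugacy class in $G$ \cite[\S10.1]{BHC}.

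The symmetric space $\Y$ of $\SU(p,q)$ is the open set of positive definite $p$-planes in the Grassmannian of $V$. Viewing planes as graphs identifies it with the open unit ball of $\Hom(\C^p,\C^q)$ for the operator norm. For the other two families, the symmetric space is the complex submanifold of $B$-isotropic planes in $\Y$.

\subsection{Relative character varieties}
We use the standard presentation
\[\Gamma=\langle c_1,\ldots,c_s\mid c_1\cdots c_s=1\rangle\]
by simple counter-clockwise loops around the punctures. Thus $\Hom(\Gamma,G)$ is the manifold $G^{s-1}$.

For $h\in G^s$, let $\Hom_h$ be the set of $\rho$ such that, for every $j$, the closures of the conjugacy classes of $\rho(c_j)$ and $h_j$ meet. As in \cite{TT}, the space $\Rep_h(\Sigma,G)$ is the topological quotient of $\Hom_h$ in which two representations are identified if the closures of their $G$-orbits meet.

\section{Cayley transforms and a Hermitian form}\label{s:form}

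In this section we attach a Hermitian form to a tuple of isometries, compute its kernel, and draw the consequences of its positivity.

\subsection{The form and its kernel}
Call $g=(g_1,\ldots,g_s)\in\U(p,q)^s$ \emph{admissible} if no $g_j$ has the eigenvalue $1$. The Cayley transforms
\[C_j=i(\Id+g_j)(\Id-g_j)^{-1}\]
are then defined. They are self-adjoint for $\herm\cdot\cdot$, since the adjoint of $g_j$ is $g_j^{-1}$.

\begin{defi}
For an admissible tuple $g$, let $Q_g$ be the Hermitian form on $V^s$ given by
\[Q_g(w,w')=\sum_{j=1}^s\Big\langle C_jw_j+i\sum_{k>j}w_k-i\sum_{k<j}w_k,\ w'_j\Big\rangle.\]
\end{defi}

One can think of $w\in V^s$ as the sides of a broken line joining two opposite points. Indeed, there are unique $v_0,\ldots,v_s\in V$, and then unique $y_1,\ldots,y_s\in V$, such that
\begin{equation}\label{e:line}
v_s=-v_0,\qquad w_j=v_{j-1}-v_j,\qquad v_{j-1}-y_j=g_j(v_j-y_j).
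\end{equation}

\begin{lem}\label{l:kernel}
With this notation, $Q_g(w,w')=2i\sum_j\herm{y_j}{w'_j}$. The kernel of $Q_g$ is isomorphic to $\ker(\Id+g_1\cdots g_s)$.
\end{lem}

\begin{proof}
By \eqref{e:line} we have $w_j=-(\Id-g_j)(v_j-y_j)$, so
\[C_jw_j=-i(\Id+g_j)(v_j-y_j)=2iy_j-i(v_{j-1}+v_j).\]
Since $v_0+v_s=0$, we also have $v_{j-1}+v_j=\sum_{k>j}w_k-\sum_{k<j}w_k$. This proves the formula. Hence $w$ is in the kernel exactly when all $y_j$ vanish, that is, when $v_{j-1}=g_jv_j$ for all $j$. Such a sequence is determined by $v_s$, subject only to $g_1\cdots g_sv_s=-v_s$.
\end{proof}

\subsection{Positivity}
We write $Q_g\geq0$ when $Q_g$ is positive semidefinite. Let $M_j$ be the spectral radius of $C_j$. It depends only on the eigenvalues of $g_j$.

\begin{lem}\label{l:norms}
If $Q_g\geq0$, then $\norm v_j^2=\herm{C_jv}{v}$ defines a $g_j$-invariant Hermitian norm on $V$, and
\[\norm v_k\leq M_k\norm v_j\qquad\text{for all } j\neq k.\]
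In particular, each $g_j$ is diagonalizable with eigenvalues of modulus $1$.
\end{lem}

\begin{proof}
The form $\herm{C_j\cdot}{\cdot}$ is the restriction of $Q_g$ to the $j$-th factor, so it is positive semidefinite. It is invariant because $g_j$ commutes with $C_j$. Place $v$ in the $j$-th factor and $v'$ in the $k$-th. The Cauchy--Schwarz inequality for $Q_g$ reads
\[|\herm v{v'}|\leq\norm v_j\,\norm{v'}_k.\]
As $\herm\cdot\cdot$ is non-degenerate, each $\norm\cdot_j$ is definite. Now take $v'=C_kv$. The operator $C_k$ is self-adjoint for $\norm\cdot_k$, so
\[\norm v_k^2\leq\norm v_j\,\norm{C_kv}_k\leq M_k\norm v_j\,\norm v_k.\qedhere\]
\end{proof}

Set $r_\theta=\diag(e^{-i\theta}\Id_p,\,e^{i\theta}\Id_q)$.

\begin{lem}\label{l:example}
The tuple $g=(r_{\pi/s},\ldots,r_{\pi/s})$ satisfies $Q_g\geq0$.
\end{lem}

\begin{proof}
Let $Q_\theta$ be the form of $(r_\theta,\ldots,r_\theta)$, for $0<\theta\leq\pi/s$. Its diagonal blocks are $\cot(\theta/2)$ times the standard positive form of $\C^{p+q}$, and its other blocks do not depend on $\theta$. So $Q_\theta$ is positive definite for small $\theta$. By Lemma \ref{l:kernel} it is non-degenerate for all $\theta<\pi/s$, hence positive definite for all these $\theta$. Let $\theta$ tend to $\pi/s$.
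\end{proof}

\section{Compact components}\label{s:compact}

We now define $\Omega$ and prove Theorem \ref{t:compact}.

\subsection{An open set of representations}
We first rescale the tuple of Lemma \ref{l:example} into a representation. Define real numbers $\mu_j$ by
\[\mu_1=\cdots=\mu_{s-1}=\frac{q-p}{2s(p+q)},\qquad\mu_1+\cdots+\mu_s=-\frac12.\]
To $\rho\in\Hom(\Gamma,G)$ we attach the tuple $g(\rho)$ given by
\[g_j=e^{2\pi i\mu_j}\rho(c_j),\qquad\text{so that}\qquad g_1\cdots g_s=-\Id.\]
The matrices $\rho_0(c_j)=e^{-2\pi i\mu_j}r_{\pi/s}$ have product $\Id$. For $j<s$ they have determinant $1$, and when $p=q$ they equal $r_{\pi/s}$, which preserves $B$. They therefore define a representation $\rho_0:\Gamma\to T\subset G$.

\begin{defi}
Let $\UU\subset\Hom(\Gamma,G)$ be the open set of those $\rho$ for which $g(\rho)$ is admissible. We denote by $\Omega$ the connected component of $\rho_0$ in $\UU$.
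\end{defi}

The set $\Omega$ is open, and closed in $\UU$. It is invariant under conjugation because $G$ is connected.

\begin{prop}\label{p:Q}
For every $\rho\in\Omega$ we have $Q_{g(\rho)}\geq0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:kernel}, the kernel of $Q_{g(\rho)}$ has dimension $p+q$ for all $\rho\in\UU$. A continuous family of Hermitian forms of constant rank has locally constant signature, and Lemma \ref{l:example} gives $Q_{g(\rho_0)}\geq0$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{p:compact}
Let $\rho_1\in\Omega$ and $h=(\rho_1(c_1),\ldots,\rho_1(c_s))$. The connected component of $[\rho_1]$ in $\Rep_h(\Sigma,G)$ is compact.
\end{prop}

\begin{proof}
It suffices to show that the image of $\Omega_h=\Omega\cap\Hom_h$ in $\Rep_h(\Sigma,G)$ is open, closed and compact.

The characteristic polynomial of each $\rho(c_j)$ is constant on $\Hom_h$. Hence $\Hom_h\subset\UU$, and $\Omega_h$ is open and closed in $\Hom_h$. For $\rho\in\Omega$, Lemma \ref{l:norms} shows that $\rho(c_j)$ and $h_j$ are diagonalizable, so their conjugacy classes are closed. Thus
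\[\Omega_h=\Omega\cap\{\rho\mid\rho(c_j)\text{ is conjugate to $h_j$ in $G$ for all }j\}.\]
The set in braces is closed and contained in $\UU$, so $\Omega_h$ is closed in $\Hom(\Gamma,G)$. If the orbit closure of $\rho'$ meets that of some $\rho\in\Omega_h$, it therefore meets the invariant open set $\Omega$, and so $\rho'\in\Omega$. Hence $\Omega_h$ is a union of equivalence classes, and its image is open and closed.

Every element of $\Omega_h$ is conjugate to one in the closed set $K=\{\rho\in\Omega_h\mid\rho(c_1)=h_1\}$. The norm $\norm\cdot_1$ and the numbers $M_j$ are the same for all $\rho\in K$. For $j\geq2$, Lemma \ref{l:norms} gives
\[\norm{\rho(c_j)v}_1\leq M_1\norm{\rho(c_j)v}_j=M_1\norm v_j\leq M_1M_j\norm v_1.\]
So $K$ is compact, and so is its image.
\end{proof}

\subsection{Dense representations}
The last step is a classical density argument; compare \cite{Kur}.

\begin{lem}\label{l:dense}
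Some $\rho_1\in\Omega$ has dense image in $G$.
\end{lem}

\begin{proof}
If a proper subalgebra of $\mathfrak g$ contains $\mathfrak t$, its complexification is the sum of $\mathfrak t_\C$ and some root spaces. So there are finitely many such subalgebras. None is an ideal, since $[\mathfrak t_\C,\mathfrak g_\C]$ contains every root space. Their normalizers in $G$ thus have positive codimension.

Choose $a\in T$ close to $\rho_0(c_1)$ and generating a dense subgroup of $T$. Choose $b\in G$ close to $\rho_0(c_2)$ and outside these normalizers. The Lie algebra of the closed subgroup generated by $a$ and $b$ contains $\mathfrak t$ and is normalized by $b$. It is therefore $\mathfrak g$, and the subgroup is $G$. Since $\Gamma$ is free on $c_1,\ldots,c_{s-1}$ and $s\geq3$, we may replace $\rho_0(c_1),\rho_0(c_2)$ by $a,b$ and keep the images of the other free generators. The resulting representation lies in the open set $\Omega$.
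\end{proof}

Proposition \ref{p:compact}, applied to this $\rho_1$, proves Theorem \ref{t:compact}.

\section{Properties of the representations in $\Omega$}\label{s:properties}

This section proves Theorem \ref{t:properties}. Fix $\rho\in\Omega$, an identification of $\Sigma$ with $X=\CP\setminus\{x_1,\ldots,x_s\}$, and an affine coordinate $t$ in which all $x_j$ are finite. Riemann--Roch will provide $p$ independent equivariant holomorphic maps $\widetilde X\to V$. The inequality $Q\geq0$ will force them to span a positive definite plane at every point.

\subsection{A holomorphic bundle}
By Lemma \ref{l:norms}, $g_j$ has a basis of eigenvectors that is orthogonal for $\norm\cdot_j$, hence also for $\herm\cdot\cdot$. If $g_jv=e^{2\pi ia}v$, then $\norm v_j^2=-\cot(\pi a)\herm vv$. So we can write $g_j=\exp(2\pi iR_j)$, where $R_j$ is diagonal in this basis, with eigenvalues
\begin{equation}\label{e:exponents}
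\text{in }(-\tfrac12,0)\text{ on the positive vectors,}\qquad\text{in }(0,\tfrac12)\text{ on the negative vectors.}
\end{equation}
The number $\sum_j\tr R_j$ depends continuously on $\rho\in\Omega$. It lies in $\frac12\Z$, since $g_1\cdots g_s=-\Id$. It therefore equals its value at $\rho_0$, which is $(q-p)/2$.

Let $\EE$ be the holomorphic bundle on $X$ whose sections are the holomorphic maps $\varphi:\widetilde X\to V$ with $\varphi(cx)=\rho(c)\varphi(x)$. Lift a small punctured disc around $x_j$ to the component of its preimage that is stable under $c_j$. There we can write
\begin{equation}\label{e:local}
(t-x_j)^{\mu_j}\varphi=(t-x_j)^{R_j}\psi_j(t)
\end{equation}
with $\psi_j$ single-valued. Following Deligne \cite{Del}, we extend $\EE$ to $\CP$ by using $\varphi\mapsto\psi_j$ as a trivialization at $x_j$. A change of coordinate multiplies $\psi_j$ by an invertible holomorphic matrix, so the extension does not depend on $t$.

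Since $\det\rho=1$, a non-zero element of $\Lambda^{p+q}V$ defines a nowhere vanishing section of $\det\EE$ over $X$. Its order at $x_j$ is $(p+q)\mu_j-\tr R_j$. Hence $\deg\EE=-\frac{p+q}2-\frac{q-p}2=-q$, and Riemann--Roch gives
\begin{equation}\label{e:RR}
\dim H^0(\CP,\EE)\geq\deg\EE+\operatorname{rk}\EE=p.
\end{equation}

\subsection{A bilinear relation}
Let $z\in\C\setminus\{x_1,\ldots,x_s\}$. Join $z$ to the $x_j$ by smooth simple arcs in $\C$, disjoint except at $z$ and straight near their ends. Cutting $\CP$ along them gives a closed polygon $P$. We take the arcs dual to our generators; an isotopy makes this possible for any $z$. This means that the vertices of $P$ are, in positive order,
\[z_0,\ x_1,\ z_1,\ x_2,\ \ldots,\ x_s,\ z_s=z_0,\]
where the $z_j$ are copies of $z$, and that $P\setminus\{x_1,\ldots,x_s\}$ lifts to a fundamental domain in $\widetilde X$ for which $c_j$ maps the side $[x_j,z_j]$ to the side $[x_j,z_{j-1}]$. Inside $P$, one passes from the first of these sides to the second by turning counter-clockwise around $x_j$.

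Say that a $V$-valued function or $1$-form on $P$ is \emph{twisted} if, for each $j$, its restriction to $[x_j,z_{j-1}]$ is $g_j$ times its restriction to $[x_j,z_j]$. Here both sides are identified with the $j$-th arc. We write $dA$ for the Lebesgue measure in the coordinate $t$.

\begin{lem}\label{l:area}
Let $F:P\to V$ be continuous, and piecewise smooth away from the vertices, with $dF=O(r^{-1/2})$ at distance $r$ from a vertex. If $dF$ is twisted, then
\[\int_P\big(\herm{\partial_tF}{\partial_tF}-\herm{\partial_{\bar t}F}{\partial_{\bar t}F}\big)\,dA\leq0.\]
\end{lem}

\begin{proof}
Subtract a constant so that $F(z_0)=0$. Put $v_j=F(z_j)$, $y_j=F(x_j)$ and $w_j=v_{j-1}-v_j$. The restriction of $F-y_j$ to $[x_j,z_{j-1}]$ is $g_j$ times its restriction to $[x_j,z_j]$. Since $v_0=v_s=0$, all the relations \eqref{e:line} hold.

By Stokes' formula the integral equals $\frac i2\int_{\partial P}\herm F{dF}$. (An arc of radius $r$ around a vertex contributes $O(r^{1/2})$, which tends to $0$.) The integrals of $\herm{F-y_j}{dF}$ over the two sides at $x_j$ cancel, because $g_j$ is an isometry. These two sides thus contribute $\herm{y_j}{v_j-v_{j-1}}$ to $\int_{\partial P}\herm F{dF}$. By Lemma \ref{l:kernel} and Proposition \ref{p:Q}, our integral is
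\[-\frac i2\sum_j\herm{y_j}{w_j}=-\frac14Q_{g(\rho)}(w,w)\leq0.\qedhere\]
\end{proof}

\subsection{A minimum principle}
For $\varphi\in H^0(\CP,\EE)$, consider the real function
\[u(t)=\herm\varphi\varphi\prod_j|t-x_j|^{2\mu_j}\]
on $\C\setminus\{x_1,\ldots,x_s\}$. It is single-valued, and it tends to $0$ at infinity because $\sum_j\mu_j=-\frac12$. By \eqref{e:exponents} and \eqref{e:local} it is $O(|t-x_j|^{-1})$ near $x_j$, hence locally integrable on $\C$.

\begin{lem}\label{l:super}
For every $z\in\C\setminus\{x_1,\ldots,x_s\}$,
\[\limsup_{\varepsilon\to0}\int_{|t-z|>\varepsilon}\frac{u(t)-u(z)}{|t-z|^3}\,dA\leq0.\]
\end{lem}

\begin{proof}
On the polygon $P$ associated with $z$, choose a branch of
\[\eta=\varphi\cdot(t-z)^{-3/2}\prod_j(t-x_j)^{\mu_j}\,dt.\]
The exponents add up to $-2$, so $\eta$ is holomorphic in the whole interior of $P$, including at $\infty$. A counter-clockwise turn around $x_j$ multiplies $\eta$ by $e^{2\pi i\mu_j}\rho(c_j)=g_j$, so $\eta$ is twisted. Near $x_j$ it is $O(|t-x_j|^{-1/2})$. Let $F$ be a primitive of $\eta$. To apply Lemma \ref{l:area}, we must remove its singularities at the vertices $z_j$.

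For small $\varepsilon$, the arcs cut the disc $|t-z|\leq\varepsilon$ into $s$ sectors. On each sector, choose a square root $\tau$ of $t-z$ and write $\eta=\Phi(t)\tau^{-3}dt$. Then $\Phi$ extends holomorphically near $z$, and $\herm\Phi\Phi=u$. Define
\[F_\varepsilon=F+2\Phi(z)\Big(\frac1\tau-\frac{\overline\tau}\varepsilon\Big)\]
on each sector, and $F_\varepsilon=F$ elsewhere. The added term vanishes on the circle $|t-z|=\varepsilon$. It does not depend on the choice of $\tau$; taking the same $\tau$ on both sides of an arc shows that it is twisted. In the sectors,
\[\partial_tF_\varepsilon=\frac{\Phi(t)-\Phi(z)}{\tau^3},\qquad\partial_{\bar t}F_\varepsilon=-\frac{\Phi(z)}{\varepsilon\overline\tau}.\]
Both are $O(|t-z|^{-1/2})$. So $F_\varepsilon$ extends continuously to all vertices, and Lemma \ref{l:area} applies to it. Over the disc, the term in $\partial_t$ integrates to $O(\varepsilon)$, and the term in $\partial_{\bar t}$ integrates to $2\pi u(z)/\varepsilon$. We obtain
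\[\int_{|t-z|>\varepsilon}\frac{u(t)}{|t-z|^3}\,dA-\frac{2\pi}\varepsilon u(z)+O(\varepsilon)\leq0.\]
This is the claim, since $\int_{|t-z|>\varepsilon}|t-z|^{-3}dA=2\pi/\varepsilon$.
\end{proof}

\begin{prop}\label{p:positive}
Every non-zero $\varphi\in H^0(\CP,\EE)$ satisfies $\herm\varphi\varphi>0$ at all points of $X$.
\end{prop}

\begin{proof}
The coordinate $t$ can be chosen finite at any given point of $X$, so it is enough to prove that $u>0$. Near $x_j$, write \eqref{e:local} in an eigenbasis of $R_j$ that is orthonormal for $\herm\cdot\cdot$. Up to a factor that is continuous and positive at $x_j$, the function $u$ equals
\[\sum_{k\leq p}|t-x_j|^{2a_k}|\psi_{j,k}(t)|^2-\sum_{k>p}|t-x_j|^{2a_k}|\psi_{j,k}(t)|^2.\]
Here the $a_k$ are as in \eqref{e:exponents}, and the $\psi_{j,k}$ are holomorphic and not all zero. The second sum tends to $0$, so $\liminf_{t\to x_j}u\geq0$. Each sum, unless it is zero, is asymptotic to a positive multiple of some $|t-x_j|^{2a}$. We have $a\in(-\frac12,0)+\Z$ for the first and $a\in(0,\frac12)+\Z$ for the second. They cannot cancel, so $u\not\equiv0$. As $u$ tends to $0$ at infinity, it is not constant.

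Suppose that $u\leq0$ somewhere. In view of its behavior at the $x_j$ and at infinity, $u$ then attains its minimum at a point $z\in\C\setminus\{x_1,\ldots,x_s\}$. The integrand in Lemma \ref{l:super} is non-negative, and positive on some open set. This contradicts that lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:properties}}
By Proposition \ref{p:positive}, evaluation at any $x\in\widetilde X$ maps $H^0(\CP,\EE)$ injectively onto a positive definite subspace $f(x)\subset V$. Such a subspace has dimension at most $p$, hence exactly $p$ by \eqref{e:RR}. The resulting map $f:\widetilde X\to\Y$ is holomorphic and $\rho$-equivariant.

Suppose that $G$ is $\Sp(2n,\R)$ or $\SO^*(2n)$, so that $\mu_j=0$ for $j<s$ and $\mu_s=-\frac12$. For $\varphi,\varphi'\in H^0(\CP,\EE)$, the function $B(\varphi,\varphi')/(t-x_s)$ is single-valued and holomorphic on $X$, and it vanishes at $\infty$. By \eqref{e:exponents} and \eqref{e:local} it is $o(|t-x_j|^{-1})$ at each $x_j$. It thus extends holomorphically to $\CP$, and is zero. So every $f(x)$ is $B$-isotropic. This proves (i) in all cases.

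For (ii) and (iii) we follow \cite[\S5.2]{TT}. Identify $\widetilde X$ with the unit disc, with its distance $d$ of curvature $-1$. Let $c\in\Gamma$ and $x\in\widetilde X$. After an automorphism of the disc and a conjugation in $\SU(p,q)$, we may assume that $x=0$ and that $f(x)$ is the center $0$ of the ball $\Y$. The Cartan decomposition shows that $\norm{A\cdot0}=\tanh\log\norm A$ for $A\in\SU(p,q)$, where both norms are the usual operator norms. The Schwarz lemma now gives
\[\tanh\log\norm{\rho(c)}=\norm{f(cx)}\leq|cx|=\tanh\big(\tfrac12d(x,cx)\big).\]
So the eigenvalues of $\rho(c)$ have modulus at most $e^{\ell(c)/2}$, where $\ell(c)$ is the infimum of $d(x,cx)$ over all $x$ and all identifications of $\Sigma$ with a punctured Riemann sphere.

A simple closed curve is trivial, surrounds a cusp, or can be pinched, so it has $\ell(c)=0$. Since $\det\rho(c)=1$, this gives (ii). Finally, $\ell$ is invariant under the mapping class group of $\Sigma$, and closed curves with at most $k$ self-intersections form finitely many orbits under this group. Hence $\ell$ is bounded on them, which gives (iii). \qed

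\end{document}
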